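\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LD}{\underline{\mathsf{D}}}
\newcommand{\UD}{\overline{\mathsf{D}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Stopping Derivatives for Processes with Jumps and Irregular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson proved that a continuous process is a local martingale, up to its initial value, exactly when its drift, defined as a stopping derivative, vanishes at every finite stopping time. We obtain a characterisation of all c\`adl\`ag local martingales, under a hypothesis that is weaker even for continuous processes. Apart from the necessary conditions on jumps, it suffices that $0$ lie between the lower and upper drift at almost every deterministic time, and that the drift not be infinite at predictable times outside a countable exceptional set. We also show that the drifts of any locally integrable process are the values of one optional process. This leads to a fundamental theorem of calculus that assumes neither regularity of the drift nor the semimartingale property. For jump processes our drift differs from Simpson's, which uses left limits. We determine by an integral test which L\'evy processes have a drift in his sense, and so settle his question about c\`adl\`ag local martingales.
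\end{abstract}

\section{Introduction}
\label{section:intro}

This article concerns the extent to which a process can be recovered from its instantaneous drift. Simpson~\cite{Simpson} defines the drift of a continuous process $X$ at a finite stopping time $S$ as the \emph{stopping derivative}
\begin{equation}
\label{eq:drift}
\lim_{T\downarrow S}\ \frac{\Exp[X_T-X_S\mid\F_S]}{\Exp[T-S\mid\F_S]}\,,
\end{equation}
a limit along the net of stopping times $T>S$. His central result \cite[Theorem~8.2]{Simpson} is that $X-X_0$ is a local martingale if and only if this limit exists and vanishes for every $S$. He deduces a fundamental theorem of calculus for continuous processes whose drifts form a right-continuous, locally integrable process \cite[Section~9]{Simpson}.

Real analysis suggests that more should be true. The classical monotonicity theorems need only a bound on a Dini derivative almost everywhere, together with a weak condition at the remaining points. Some such condition is certainly needed here: for a Brownian motion $W$, the process $|1+W|$ has drift $0$ at every deterministic time, but is not a local martingale. We show that, for continuous processes, an infinite drift is the only obstruction.

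Write $\LD_SX$ and $\UD_SX$ for the lower and upper limits in~\eqref{eq:drift}. As Theorem~\ref{theorem:martingale}, we prove that, for a c\`adl\`ag process $X$, the process $X-X_0$ is a local martingale if and only if the following three conditions hold.
\begin{itemize}
\item $X$ is locally integrable, and $\Exp[\Delta X_S\mid\F_{S-}]=0$ at finite predictable times $S$.
\item $\LD_tX\le0\le\UD_tX$ for Lebesgue-almost every deterministic $t$.
\item $\LD_SX<+\infty$ and $\UD_SX>-\infty$ at bounded predictable times $S>0$, with countably many exceptional times allowed on each path.
\end{itemize}
The first condition is automatic for continuous processes. The other two do not ask for the limit~\eqref{eq:drift} to exist at any time. The theorem comes from a one-sided mean value inequality, which also characterises local supermartingales. The proof in~\cite{Simpson} advances through time by transfinite induction, and needs a small drift at every stopping time that it visits. We instead examine the times at which $X$ touches its Snell envelope.

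A fundamental theorem of calculus for irregular drift meets a further difficulty. Formula~\eqref{eq:drift} gives one equivalence class of random variables for each $S$, by a limit over an uncountable net. It is not evident that these fit together into a process that could be integrated, and in~\cite{Simpson} the existence of a drift process is a hypothesis. In Theorem~\ref{theorem:aggregation}, we construct, for every locally integrable $X$, an optional process $b$ such that $b_S$ is the drift at $S$ whenever that drift exists. Theorem~\ref{theorem:ftc} then says, in the continuous case, that a process satisfying the third condition above is a semimartingale if and only if the paths of $b$ are locally integrable, and that $X-X_0-\int b\,dt$ is then a local martingale. In the presence of jumps one further explicit term appears.

We use~\eqref{eq:drift} as it stands for c\`adl\`ag processes. Simpson replaces $X_T$ by $X_{T-}$, which removes the need for integrability; we call the result the \emph{adjusted drift}. He leaves open whether a c\`adl\`ag local martingale can fail to have zero adjusted drift \cite[Remark~8.4]{Simpson}. The compensated Poisson process is a simple example, so the adjusted drift cannot be used in our characterisation. Theorem~\ref{theorem:levy} goes further, and identifies the L\'evy processes for which the adjusted drift exists. Symmetric stable martingales with jumps have none, while some martingales whose jumps have infinite variation do have one.

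Section~\ref{section:preliminaries} collects the standard results that we use, and Section~\ref{section:dini} introduces lower and upper drift. Local martingales are characterised in Section~\ref{section:martingales}. Section~\ref{section:process} constructs the drift process, and Section~\ref{section:ftc} integrates it. Section~\ref{section:levy} treats the adjusted drift. Related work is discussed in Section~\ref{section:discussion}.

\section{Preliminaries}
\label{section:preliminaries}

The filtration $(\F_t)$ satisfies the usual conditions; arbitrary filtrations are treated in Corollary~\ref{corollary:raw}. C\`adl\`ag processes are real-valued and adapted, with $\Delta X_0=0$. Local martingales and finite-variation processes are c\`adl\`ag, and the latter start at $0$. Relations between random variables hold almost surely. As in~\cite{Simpson}, $\Exp[Z\mid\G]$ is the generalised conditional expectation, defined whenever $\Exp[\,|Z|\mid\G]<\infty$. For the general theory of processes we refer to~\cite{DM,JS}.

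Stopping times $T_n\ge S$ can be pasted along a countable $\F_S$-partition to give a stopping time. In particular, if stopping times $\tau_n$ increase to a limit greater than $S$, then \emph{the first $\tau_n$ exceeding $S$} is a stopping time.

A c\`adl\`ag process $X$ is \emph{locally integrable} if there are bounded stopping times $\tau_n\uparrow\infty$ with $\Exp[\sup_{t\le\tau_n}|X_t-X_0|]<\infty$. Continuous processes, local martingales and predictable c\`adl\`ag processes have this property. A semimartingale has it if and only if it is \emph{special}, that is, of the form $X_0+M+H$ with $M$ a local martingale and $H$ predictable of finite variation.

For locally integrable $X$, let $J^X$ be the predictable projection of $\Delta X$. Thus
\[
J^X_S=\Exp[\Delta X_S\mid\F_{S-}]
\]
at finite predictable times, and $J^X$ vanishes outside countably many graphs of predictable times. We have $J^M=0$ for a local martingale, and $J^H=\Delta H$ for predictable $H$.

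For a finite-variation process $H$, let $\underline H'_t$ and $\overline H'_t$ be the lower and upper right derivatives of the path at $t$. They can be computed along rational increments, so they are jointly measurable, and their values at a finite stopping time $S$ are $\F_S$-measurable. The process $H$ is the sum of an absolutely continuous part, a singular continuous part and its jumps, each of which is adapted. We use the theorems of Lebesgue and de la Vall\'ee Poussin \cite[Chapter~IV]{Saks} in the following form.
\begin{quote}
On each path, a finite derivative $H'$ exists Lebesgue-almost everywhere, and is the density of the absolutely continuous part. If $L$ is the positive variation of the singular continuous part, then $\underline H'=+\infty$ holds $dL$-almost everywhere.
\end{quote}

Finally, let $Y$ be c\`adl\`ag, constant from a finite stopping time $\tau$ onwards, and such that $\Exp[\sup_t|Y_t|]<\infty$. By the theory of optimal stopping \cite[Chapter~II]{ElKaroui}, there is a c\`adl\`ag submartingale $R$ of class (D), the \emph{lower Snell envelope} of $Y$, such that
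\[
R_S=\essinf_{T\ge S}\Exp[Y_T\mid\F_S]\qquad\text{and}\qquad\Exp[R_S]=\inf_{T\ge S}\Exp[Y_T]
\]
for all finite stopping times $S$. We have $R\le Y$, with equality from $\tau$ onwards. The \emph{upper} envelope is defined symmetrically. We recall the proof of one more standard property.

\begin{lemma}
\label{lemma:snell}
Let $R=M+K$ be the Doob--Meyer decomposition, with $M$ a uniformly integrable martingale and $K$ predictable and increasing. Then $dK$ is carried by $\{t\le\tau\mid R_{t-}=Y_{t-}\}$.
\end{lemma}
\begin{proof}
Like $R$, the process $K$ is constant from $\tau$ onwards. For rational $q\ge0$ and $\eps>0$, put $\rho:=\inf\{t\ge q\mid Y_t-R_t<\eps\}$. Choose $T_n\ge q$ such that
\[
\Exp[Y_{T_n}]-\Exp[R_q]=\Exp[Y_{T_n}-R_{T_n}]+\Exp[K_{T_n}-K_q]\longrightarrow0.
\]
Both summands are non-negative. The first gives $\Prob(T_n<\rho)\to0$, and the second then gives $K_\rho=K_q$. The countably many intervals $(q,\rho]$ cover $\{t>0\mid R_{t-}<Y_{t-}\}$.
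\end{proof}

\section{Lower and upper drift}
\label{section:dini}

Let $S$ be a finite stopping time. Following~\cite{Simpson}, a family $Q(T)$ of $\F_S$-measurable random variables has the \emph{stopping limit} $D$ if $D$ is finite and $\F_S$-measurable and, for each real $\eps>0$, there is a finite stopping time $U>S$ such that $Q(T)$ is defined and $|Q(T)-D|\le\eps$ for all stopping times $S<T\le U$. The \emph{drift} of $X$ at $S$ is the stopping limit of
\[
Q_S(T):=\frac{\Exp[X_T-X_S\mid\F_S]}{\Exp[T-S\mid\F_S]}\,.
\]

For the rest of this section $X$ is locally integrable. Call a stopping time $U$ \emph{admissible} at $S$ if $S<U\le S+1$ and $\Exp[\sup_{S\le t\le U}|X_t-X_S|\mid\F_S]<\infty$. An example is the minimum of $S+1$ and the first localising time exceeding $S$.

\begin{definition}[Lower and upper drift]
The \emph{lower} and \emph{upper drift} of $X$ at $S$ are the $[-\infty,\infty]$-valued random variables
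\[
\LD_SX:=\esssup_{U\text{ admissible}}\ \essinf_{S<T\le U}Q_S(T)\qquad\text{and}\qquad\UD_SX:=-\LD_S(-X).
\]
\end{definition}

The minimum of two admissible times is admissible, so $\LD_SX\le\UD_SX$. Shrinking $U$ increases the inner infimum. Hence stopping $X$ at $\tau$ does not affect either quantity on $\{S<\tau\}$.

\begin{lemma}
\label{lemma:paste}
For every finite $\F_S$-measurable $c$, there is an admissible $U$ such that, for all stopping times $S\le T\le U$,
\[
\Exp[X_T-X_S\mid\F_S]\ge c\,\Exp[T-S\mid\F_S]\qquad\text{on }\{\LD_SX>c\}.
\]
\end{lemma}
\begin{proof}
There are admissible $U_1,U_2,\dots$ with $\LD_SX=\sup_n q_n$, where $q_n:=\essinf_{S<T\le U_n}Q_S(T)$. Let $A_n$ be the event that $n$ is the first index with $q_n>c$. Put $U:=U_n$ on $A_n$, and $U:=U_1$ outside $\bigcup_nA_n=\{\LD_SX>c\}$. Given $S\le T\le U$, let $T_n$ equal $T$ on $A_n\cap\{T>S\}$ and $U_n$ elsewhere. Then $S<T_n\le U_n$, so $Q_S(T_n)>c$ on $A_n$. This proves the inequality on $A_n\cap\{T>S\}$. On $\{T=S\}$ both sides vanish.
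\end{proof}

Applying the lemma to $\pm X$ with $c=\pm D-\eps$, we see that $X$ has drift $D$ at $S$ if and only if $\LD_SX=\UD_SX=D$ and $D$ is finite.

\begin{definition}[Nearly nowhere infinite drift]
\label{definition:nearly}
The drift of $X$ is \emph{nearly nowhere $+\infty$} if there is a union $N$ of countably many graphs of random times such that, for every bounded predictable time $S>0$,
\[
\LD_SX<+\infty\qquad\text{on }\{S\notin N\}.
\]
It is \emph{nearly nowhere infinite} if this holds for both $X$ and $-X$.
\end{definition}

A process that has a drift at every finite stopping time satisfies this condition. The condition also permits $\LD_SX=-\infty$ and $\UD_SX=+\infty$.

The next lemma turns information about stopping times into information about paths.

\begin{lemma}[Contact]
\label{lemma:contact}
Let $M$ be a local martingale, $H$ a predictable finite-variation process and $\tau\le\infty$ a stopping time, such that $X\ge X_0+M+H$ on $[0,\tau]$. Put
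\[
\Gamma:=\{t<\tau\mid X_t=X_0+M_t+H_t\}.
\]
\begin{enumerate}
\item For every finite stopping time $S$, we have $\LD_SX\ge\underline H'_S$ on $\{S\in\Gamma\}$.
\item Suppose that the drift of $X$ is nearly nowhere $+\infty$. Then the positive variation $L$ of the singular continuous part of $H$ satisfies $\int\One_\Gamma\,dL=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For statement 1, fix a rational $c$ and put $A:=\{S\in\Gamma,\ \underline H'_S>c\}\in\F_S$. The set
\[
\{(\omega,t)\mid\omega\in A,\ t>S,\ H_t-H_S\le c(t-S)\}
\]
is predictable. Its debut $V$ exceeds $S$ by the definition of $A$. By right continuity, the set therefore contains the graph of $V$, so $V$ is predictable. Let $U$ be the minimum of four stopping times: an admissible time; the first term exceeding $S$ of a sequence announcing $V$; the first term exceeding $S$ of a bounded localising sequence for $M$; and the time equal to $\tau$ on $A$ and to $\infty$ elsewhere. For $S<T\le U$, optional stopping gives $\Exp[M_T-M_S\mid\F_S]=0$, and
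\[
X_T-X_S\ge M_T-M_S+c(T-S)\qquad\text{on }A.
\]
Thus $\LD_SX\ge c$ on $A$. Since $c$ was arbitrary, statement 1 follows.

For statement 2, take $N$ as in Definition~\ref{definition:nearly} and put $G:=(\Gamma\cap\{\underline H'=+\infty\})\setminus N$. For $u>0$, the time $S_u:=\inf\{t\mid L_t\ge u\}$ is positive and predictable, because $L$ is continuous and adapted. Statement 1, applied at $S_u\wedge n$, shows that $\Prob(S_u\le n,\ S_u\in G)=0$. The measure $dL$ has no atoms and is carried by $\{\underline H'=+\infty\}$. Hence, by a change of variable,
\[
\Exp\int_0^n\One_\Gamma\,dL=\Exp\int_0^n\One_G\,dL=\int_0^\infty\Prob(S_u\le n,\ S_u\in G)\,du=0.\qedhere
\]
\end{proof}

\begin{corollary}
\label{corollary:lebesgue}
If $X=X_0+M+H$ is a special semimartingale, then
\[
\underline H'_S\le\LD_SX\le\UD_SX\le\overline H'_S
\]
at every finite stopping time. In particular, $X$ has drift $H'_t$ at almost every deterministic $t$.
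\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:contact}(1) to $\pm X$ with $\tau=\infty$, and use Fubini's theorem.
\end{proof}

\section{Local martingales}
\label{section:martingales}

We begin with a one-sided statement. Note that $X$ is not assumed to be a semimartingale.

\begin{theorem}[Mean value inequality]
\label{theorem:mvi}
Let $X$ be a locally integrable c\`adl\`ag process, and let $B$ be a predictable finite-variation process with no singular continuous part. Suppose that:
\begin{enumerate}
\item $J^X\le\Delta B$;
\item $\LD_tX\le B'_t$ for Lebesgue-almost every deterministic $t$;
\item the drift of $X$ is nearly nowhere $+\infty$.
\end{enumerate}
Then $X-X_0-B$ is a local supermartingale. When $B=0$, the three conditions are also necessary.
\end{theorem}
\begin{proof}
Let $\tau$ be a bounded stopping time such that the stopped process $Y:=(X-X_0-B)^\tau$ has integrable supremum. There is a sequence of such times increasing to $\infty$. Let $R=M+K$ be the lower Snell envelope of $Y$. It is enough to prove that $K=0$, since then
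\[
\Exp[Y_\tau\mid\F_s]=R_s\le Y_s\qquad\text{for all }s,
\]
and the same inequality with $\tau\wedge t$ in place of $\tau$ says that $Y$ is a supermartingale. We eliminate the three parts of $K$ in turn.

On the predictable set $\{\Delta K>0\}$ we have $R_-=Y_-$, by Lemma~\ref{lemma:snell}, and hence $\Delta R\le\Delta Y$. Taking predictable projections gives, on this set,
\[
\Delta K=J^R\le J^Y=\One_{[0,\tau]}(J^X-\Delta B)\le0.
\]
So $K$ is continuous. Each path of $R$ and $Y$ has only countably many jumps, so Lemma~\ref{lemma:snell} now shows that $dK$ is carried by $\Gamma:=\{t<\tau\mid R_t=Y_t\}$.

We have $X\ge X_0+M+(K+B)$ on $[0,\tau]$, and $\Gamma$ is the contact set of Lemma~\ref{lemma:contact} for $H:=K+B$. For almost every $t$, the derivatives $K'_t$ and $B'_t$ almost surely exist and are finite. Lemma~\ref{lemma:contact}(1) and condition 2 then give
\[
K'_t+B'_t\le\LD_tX\le B'_t\qquad\text{on }\{t\in\Gamma\}.
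\]
By Fubini's theorem, $\int\One_\Gamma K'_t\,dt=0$. As $dK$ is carried by $\Gamma$, its absolutely continuous part vanishes.

The increasing process $K$ is therefore the singular continuous part of $H$. By condition 3 and Lemma~\ref{lemma:contact}(2), $dK$ does not charge $\Gamma$. Hence $K=0$.

Conversely, if $X-X_0$ is a local supermartingale then $X=X_0+M+H$, with $H$ predictable and decreasing. So $J^X=\Delta H\le0$, and $\UD_SX\le0$ for all $S$ by Corollary~\ref{corollary:lebesgue}.
\end{proof}

\begin{theorem}
\label{theorem:martingale}
For a c\`adl\`ag process $X$, the following statements are equivalent.
\begin{enumerate}
\item $X-X_0$ is a local martingale.
\item $X$ is locally integrable, $J^X=0$, and $X$ has drift $0$ at every finite stopping time.
\item $X$ is locally integrable, $J^X=0$, the drift of $X$ is nearly nowhere infinite, and
\[
\LD_tX\le0\le\UD_tX\qquad\text{for Lebesgue-almost every deterministic }t.
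\]
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{corollary:lebesgue} with $H=0$ gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Under 3, Theorem~\ref{theorem:mvi} applies to $X$ and to $-X$ with $B=0$, which gives 1.
\end{proof}

If $X$ has bounded jumps and does not jump at predictable times, then it is locally integrable and $J^X=0$. For such processes the criterion involves the drift alone.

The theorem in~\cite{Simpson} makes no assumption on the filtration. We can strengthen it in that generality too.

\begin{corollary}
\label{corollary:raw}
Let $X$ be continuous and adapted to an arbitrary filtration $(\G_t)$. Suppose that, relative to $(\G_t)$, it has a drift at every bounded stopping time, and that the drift is $0$ at almost every deterministic time. Then $X-X_0$ is a $(\G_t)$-local martingale.
\end{corollary}
\begin{proof}
Let $(\F_t)$ be the usual augmentation. Up to null sets, every $(\F_t)$-stopping time is a $(\G_{t+})$-stopping time, and every positive $(\F_t)$-predictable time is a $(\G_t)$-stopping time \cite[IV.59 and IV.78]{DM}.

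Let $D$ be the $(\G_t)$-drift at a bounded $(\G_t)$-stopping time $S$. We claim that $D$ is also the $(\F_t)$-drift. Put $Z_t:=X_t-X_S-(D-\eps)(t-S)$. Choose a $(\G_t)$-stopping time $S<U\le S+1$ such that $|X-X_S|\le1$ on $[S,U]$, and $\Exp[Z_T\mid\G_S]\ge0$ for all $(\G_t)$-stopping times $S<T\le U$. Now let $S<T\le U$ be an $(\F_t)$-stopping time and let $A\in\F_S$. The time equal to $T$ on $A$ and to $S$ elsewhere has a version $T'\ge S$ that is a $(\G_{t+})$-stopping time. Each $T_n:=(T'+1/n)\wedge U$ is a $(\G_t)$-stopping time, so bounded convergence gives
\[
\Exp[Z_T\One_A\One_{|D|\le k}]=\lim_n\Exp[Z_{T_n}\One_{|D|\le k}]\ge0\qquad\text{for every }k.
\]
Thus $\Exp[Z_T\mid\F_S]\ge0$, and $\LD_SX\ge D-\eps$. The claim follows by symmetry.

By Theorem~\ref{theorem:martingale}, $X-X_0$ is an $(\F_t)$-local martingale. The first time that it reaches $\pm n$ is a $(\G_t)$-stopping time. Stopped there, it is a bounded $(\F_t)$-martingale adapted to $(\G_t)$, hence a $(\G_t)$-martingale.
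\end{proof}

\begin{example}
None of the four requirements in statement 3 of Theorem~\ref{theorem:martingale} can be dropped, and neither exceptional set can be enlarged.
\begin{enumerate}
\item Any uncountable Borel set of times contains a perfect compact null set, which carries an atomless probability measure. Its distribution function is a continuous deterministic process with drift $0$ outside that compact set.
\item Any Borel set of positive measure contains a compact set $C$ of positive measure. The process $\int_0^t\One_C\,ds$ has lower and upper drift in $[0,1]$, and drift $0$ outside $C$.
\item The bounded process $\One_{t\ge1}$ has drift $0$ at every finite stopping time, but $J^X\ne0$.
\item Let $\zeta$ be a standard exponential time, and let $f(t):=(1-t)\sin\frac1{1-t}$ for $t<1$ and $f(t):=0$ otherwise. In the augmented filtration of $\One_{\zeta\le t}$, put
\[
X_t:=f(t\wedge\zeta)-f'(\zeta)\One_{\zeta\le t,\ \zeta<1}.
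\]
This is a bounded martingale on each $[0,1-1/n]$ and is constant from time $1$. So it has drift $0$ at every finite stopping time. It does not jump at predictable times. Yet it is not even a semimartingale, because under $\Prob(\,\cdot\mid\zeta>1)$ it is a deterministic function of infinite variation. Here local integrability fails.
\end{enumerate}
\end{example}

\section{The drift process}
\label{section:process}

We now show that the drifts at different stopping times always fit together. The sign of the drift is detected by a game in which either of two players may stop the process, and the minimising player pays a small penalty $\delta$ for stopping first. The value of the game is close to $\delta$ when the drift is positive, and small compared with $\delta$ when it is negative. Unlike the drift, the value can be controlled using only countably many deterministic starting times.

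\begin{theorem}[Existence of the drift process]
\label{theorem:aggregation}
For every locally integrable c\`adl\`ag process $X$, there is an optional $[-\infty,\infty]$-valued process $b$ such that
\[
\LD_SX\le b_S\le\UD_SX\qquad\text{for every finite stopping time }S.
\]
In particular, $b_S$ is the drift at $S$ whenever that drift exists. If $X$ has a drift at every finite stopping time, then $b$ is finite and unique, up to indistinguishability.
\end{theorem}
\begin{proof}
First let $Y$ be c\`adl\`ag, constant from a bounded time onwards, with integrable supremum. We construct an optional set $O$ such that, for every finite stopping time $S$,
\begin{equation}
\label{eq:separate}
S\in O\ \text{ on }\{\LD_SY>0\},\qquad S\notin O\ \text{ on }\{\UD_SY<0\}.
\end{equation}
For $\delta\in\{1,\frac12,\frac13,\dots\}$ and dyadic $q\ge0$, define
\[
v^\delta_q:=\esssup_{V\ge q}\ \essinf_{T\ge q}\ \Exp[Y_{T\wedge V}-Y_q+\delta\One_{T<V}\mid\F_q],
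\]
where $T$ and $V$ are finite stopping times. The choices $V=q$ and $T=q$ show that we may take a version with values in $[0,\delta]$. With $q_n(t):=2^{-n}(\lfloor2^nt\rfloor+1)$, put
\[
w^\delta_t:=\limsup_{n\to\infty}v^\delta_{q_n(t)}\qquad\text{and}\qquad w_t:=\limsup_{\delta\to0}\,w^\delta_t/\delta.
\]
The process $w$ is jointly measurable, with values in $[0,1]$.

Consider finite stopping times $S<U$. Let $R^1$ be the lower Snell envelope of $Y^1$, and $R^2$ the upper Snell envelope of $Y^2$, where
\[
Y^1_t:=Y_{t\wedge U}+\delta\One_{t<U},\qquad Y^2_t:=Y_{t\wedge U}+\delta\One_{t\ge U}.
\]
Taking first $V=U\vee q$, and then $T=U\vee q$, in the definition of $v^\delta_q$ gives
\[
R^1_q-Y_q\le v^\delta_q\le R^2_q-Y_q\qquad\text{on }\{q<U\}.
\]
Outside one null set, this holds for all dyadic $q$. The outer terms are right continuous and $q_n(S)\downarrow S<U$. Hence
\begin{equation}
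\label{eq:sandwich}
R^1_S-Y_S\le w^\delta_S\le R^2_S-Y_S.
\end{equation}

Fix $\eps>0$, and choose $U$ by Lemma~\ref{lemma:paste} for $Y$ and $c=\eps$. On $\{\LD_SY>\eps\}$ we have, for every $T\ge S$,
\[
\Exp[Y^1_T-Y_S\mid\F_S]\ge\Exp[\eps(T\wedge U-S)+\delta\One_{T<U}\mid\F_S]\ge\Exp[\delta\wedge\eps(U-S)\mid\F_S].
\]
Since $U$ does not depend on $\delta$, it follows from~\eqref{eq:sandwich} and monotone convergence that, on this event,
\[
w^\delta_S/\delta\ge\Exp[1\wedge(\eps(U-S)/\delta)\mid\F_S]\longrightarrow1.
\]
Next choose $U$ by Lemma~\ref{lemma:paste} for $-Y$ and $c=\eps$. On $\{\UD_SY<-\eps\}$ we have, for every $T\ge S$,
\[
\Exp[Y^2_T-Y_S\mid\F_S]\le\Exp[\delta\One_{T\ge U}-\eps(T\wedge U-S)\mid\F_S]\le\Exp[(\delta-\eps(U-S))^+\mid\F_S],
\]
and so $w^\delta_S/\delta\to0$ there. As $\eps$ was arbitrary, $w_S=1$ on $\{\LD_SY>0\}$ and $w_S=0$ on $\{\UD_SY<0\}$. Both events lie in $\F_S$, so the optional projection $\hat w$ of $w$ has the same two properties. Thus $O:=\{\hat w>\frac12\}$ satisfies~\eqref{eq:separate}.

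Now let $0=\tau_0\le\tau_1\le\cdots$ be bounded localising times for $X$. For rational $c$, let $O^{n,c}$ be the set just constructed for the process $X_t-X_0-ct$ stopped at $\tau_n$. On $\{S<\tau_n\}$, this process has lower drift $\LD_SX-c$ and upper drift $\UD_SX-c$. Define the optional process
\[
b_t:=\sup\{c\in\mathbb{Q}\mid t\in O^{n,c}\}\qquad\text{for }\tau_{n-1}\le t<\tau_n,
\]
where $\sup\emptyset=-\infty$. By~\eqref{eq:separate}, the set in braces at $t=S$ contains every rational below $\LD_SX$, and none above $\UD_SX$. This gives the required inequalities. The last assertion follows from the optional section theorem.
\end{proof}

\section{The fundamental theorem of calculus}
\label{section:ftc}

\begin{theorem}[Fundamental theorem of calculus]
\label{theorem:ftc}
Let $X$ be a locally integrable c\`adl\`ag process whose drift is nearly nowhere infinite, and let $b$ be given by Theorem~\ref{theorem:aggregation}. The following statements are equivalent.
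\begin{enumerate}
\item $X$ is a semimartingale.
\item $\int_0^tb_s^+\,ds+\sum_{s\le t}(J^X_s)^+<\infty$ for every $t$.
\item $\int_0^t|b_s|\,ds+\sum_{s\le t}|J^X_s|<\infty$ for every $t$, and
\[
X_t-X_0-\int_0^tb_s\,ds-\sum_{s\le t}J^X_s
\]
is a local martingale.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $3\Rightarrow2$. Under 2, the process $B_t:=\int_0^tb_s^+\,ds+\sum_{s\le t}(J^X_s)^+$ is adapted, c\`adl\`ag and increasing. It is predictable because $B=B_-+(J^X)^+$. We have $J^X\le\Delta B$, and $\LD_tX\le b_t\le B'_t$ for almost every $t$. By Theorem~\ref{theorem:mvi}, $X-X_0-B$ is a local supermartingale, and 1 follows.

Under 1, the semimartingale $X$ is special, say $X=X_0+M+H$. Then $\Delta H=J^X$. By Corollary~\ref{corollary:lebesgue} and Fubini's theorem, the absolutely continuous part of $H$ has density $b$. By Lemma~\ref{lemma:contact}(2), applied to $\pm X$ with $\tau=\infty$, the singular continuous part of $H$ vanishes. This proves 3.
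\end{proof}

The \emph{variance rate} of a continuous process at $S$ is the stopping limit of $\Var[X_T\mid\F_S]/\Exp[T-S\mid\F_S]$. Simpson shows that an It\^o process with right-continuous coefficients has the expected drift and variance rate \cite[Theorem~9.2]{Simpson}. We obtain a converse in which no regularity of either quantity is assumed.

\begin{corollary}
Let $X$ be continuous, with a drift and a variance rate at every finite stopping time. Then these are the values of optional processes $b$ and $a$. The process $X$ is a semimartingale if and only if $\int_0^tb_s^+\,ds<\infty$ for all $t$. In that case $b$ and $a$ have locally integrable paths, and $X-X_0-\int b\,ds$ is a continuous local martingale with quadratic variation $\int a\,ds$.
\end{corollary}
\begin{proof}
Writing $\eta(T):=\Exp[X_T-X_S\mid\F_S]$, we have, for $T$ close enough to $S$,
\[
\Exp[X_T^2-X_S^2\mid\F_S]=\Var[X_T\mid\F_S]+(2X_S+\eta(T))\,\eta(T).
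\]
By continuity, $\eta$ has stopping limit $0$. So $X^2$ has a drift at $S$, equal to the variance rate plus $2X_Sb_S$. Let $\tilde b$ be its drift process, and put $a:=\tilde b-2Xb$. The criterion for being a semimartingale, and the decomposition $X=X_0+M+\int b\,ds$, come from Theorem~\ref{theorem:ftc}. If they hold, then $X^2$ is a semimartingale too, and the same theorem identifies its finite-variation part as $\int\tilde b\,ds$. By It\^o's formula that part is $2\int Xb\,ds+\langle M\rangle$. Hence $\langle M\rangle=\int a\,ds$.
\end{proof}

\begin{remark}
The integrability condition is not automatic, as the differentiable function $(1-t)^2\sin((1-t)^{-2})$ shows. Even when it fails, the drift determines the process modulo local martingales. Indeed, suppose two locally integrable processes start at $0$, have the same $J$, and have drifts at all finite stopping times. If the drifts agree at almost every deterministic time, then Theorem~\ref{theorem:martingale} shows that the difference of the processes is a local martingale.
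\end{remark}

\section{The adjusted drift of a L\'evy process}
\label{section:levy}

The \emph{adjusted drift} of $X$ at $S$, which is the drift of \cite[Definition~4.3]{Simpson}, is the stopping limit of
\[
\frac{\Exp[X_{T-}-X_S\mid\F_S]}{\Exp[T-S\mid\F_S]}\,.
\]
Let $X$ be a L\'evy process relative to $(\F_t)$, with triplet $(\gamma,\sigma^2,\nu)$ for the truncation function $x\One_{|x|\le1}$. Write $\mu(dx):=|x|\,\nu(dx)$. For $0<s<1$ and $\eps>0$, define
\[
m(s):=\int_{s<|x|\le1}x\,\nu(dx),\qquad g_\eps(s):=\inf\{r\in(s,1]\mid\mu(s<|x|\le r)\ge\eps\},
\]
with $\inf\emptyset:=1$. The function $g_\eps$ is non-decreasing, $g_\eps(s)>s$, and
\begin{equation}
\label{eq:g}
\mu(s<|x|<g_\eps(s))\le\eps,\qquad\quad\mu(s<|x|\le g_\eps(s))\ge\eps\ \text{ if }g_\eps(s)<1.
\end{equation}

\begin{theorem}
\label{theorem:levy}
Let $S$ be any finite stopping time. The L\'evy process $X$ has an adjusted drift at $S$ if and only if both of the following hold.
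\begin{enumerate}
\item[\rm(a)] $\displaystyle\int_0^1\frac{ds}{g_\eps(s)}<\infty$ for every $\eps>0$.
\item[\rm(b)] $m(s)$ has a finite limit $m_0$ as $s\downarrow0$.
\end{enumerate}
The adjusted drift is then $\gamma-m_0$.
\end{theorem}
\begin{proof}
By the strong Markov property we may shift the filtration and take $S=0$. Write $\Exp_0$ and $\Prob_0$ for conditioning on $\F_0$. Deleting the jumps of modulus greater than $1$ does not change $X_{T-}$ when $T$ is at most the time of the first such jump. So we may assume that $\nu$ is carried by $[-1,1]$. Then $X_t-\gamma t$ is a martingale, and
\[
\Exp_0[X_{T-}]=\gamma\,\Exp_0[T]-\Exp_0[\Delta X_T]\qquad\text{for }0<T\le1.
\]
We must show that $\Exp_0[\Delta X_T]/\Exp_0[T]$ has a stopping limit exactly when (a) and (b) hold, and that the limit is $m_0$. We use the fact that $X$ does not jump at predictable times, and the compensation formula
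\[
\Exp_0\sum_{t\le T,\ \Delta X_t\neq0}\phi(t,\Delta X_t)=\Exp_0\int_0^T\!\!\int\phi(t,x)\,\nu(dx)\,dt
\]
for non-negative or integrable Borel functions $\phi$.

\medskip\noindent\emph{Sufficiency.}
Assume (a). By monotonicity, $s/g_\eps(s)\le\int_0^sdu/g_\eps(u)\to0$. So $g_\eps(s)>2s$ for small $s$, and~\eqref{eq:g} gives
\begin{equation}
\label{eq:dyadic}
\mu(s<|x|\le2s)\longrightarrow0\qquad\text{as }s\downarrow0.
\end{equation}
Summing over dyadic intervals, we find a constant $C$ with $\nu(|x|\ge r)\le C/r$ for all $r>0$.

Fix $0<\eps<1$ and put $G(t):=g_\eps(\eps t)$. By (a), $\int_0^1\nu(|x|\ge G(t))\,dt<\infty$. Hence only finitely many $t\in(0,1]$ satisfy $|\Delta X_t|\ge G(t)$. Let $U_\eps>0$ be the first of them, or $1$ if there is none. For $0<T\le U_\eps$, only the term $t=T$ can contribute to $\Sigma:=\sum_{t\le T}\Delta X_t\One_{|\Delta X_t|\ge G(t)}$. Therefore
\[
|\Delta X_T-\Sigma|\le\eps T+\sum_{t\le T}|\Delta X_t|\One_{\eps t<|\Delta X_t|<G(t)}.
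\]
By~\eqref{eq:g}, the right-hand side has conditional expectation at most $2\eps\,\Exp_0[T]$. Moreover, $\Exp_0[\Sigma]=\Exp_0\int_0^T\!\int_{|x|\ge G(t)}x\,\nu(dx)\,dt$, and the inner integral is within $\eps$ of $m(\eps t)$. So (a) alone implies
\begin{equation}
\label{eq:approx}
\Bigl|\,\Exp_0[\Delta X_T]-\Exp_0\int_0^Tm(\eps t)\,dt\,\Bigr|\le3\eps\,\Exp_0[T]\qquad\text{for }0<T\le U_\eps.
\end{equation}
If (b) also holds, choose $t_0>0$ with $|m(\eps t)-m_0|\le\eps$ for $t\le t_0$. The quotient is then within $4\eps$ of $m_0$ for $0<T\le U_\eps\wedge t_0$.

\medskip\noindent\emph{Necessity of} (a).
Suppose that the stopping limit $\ell$ exists. Given $\eps>0$, choose $0<U\le1$ such that
\begin{equation}
\label{eq:limit}
|\Exp_0[\Delta X_T]-\ell\,\Exp_0[T]|\le\eps\,\Exp_0[T]\qquad\text{for }0<T\le U.
\end{equation}
Let $\rho>0$ be a bounded stopping time, and put $T:=\rho\wedge U$ and $T_n:=(\rho+1/n)\wedge U$. Since $\rho+1/n$ is predictable,
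\[
\Delta X_{T_n}=\Delta X_U\One_{U\le\rho+1/n}\longrightarrow\Delta X_U\One_{U\le\rho}=\Delta X_T-\Delta X_\rho\One_{\rho<U}.
\]
Compare~\eqref{eq:limit} for $T$ and $T_n$, let $n\to\infty$, and take expectations. The terms in $\ell$ cancel, leaving
\begin{equation}
\label{eq:early}
|\Exp[\Delta X_\rho\One_{\rho<U}]|\le2\eps\,\Exp[\rho].
\end{equation}

We use this twice. First let $I$ be $(s,1]$ or $[-1,-s)$, and let $\rho$ be the minimum of $s$ and the first time of a jump with size in $I$. Almost surely $\Delta X_\rho\in I\cup\{0\}$, so~\eqref{eq:early} gives $s\,\Prob(\rho<s<U)\le2\eps s$. Hence
\[
1-e^{-s\nu(I)}\le2\eps+\Prob(U\le s).
\]
Letting $s\downarrow0$, and recalling that $\eps$ was arbitrary, we obtain $s\,\nu(|x|>s)\to0$.

Next let $s<r\le1$, let $I$ be $(s,r]$ or $[-r,-s)$, and let $\rho$ be the minimum of $2s$ and the first time after $s$ of a jump with size in $I$. By the limit just proved, $\Prob(\rho\wedge U=2s)\ge\frac12$ for all small $s$, uniformly in $r$. The compensation formula and~\eqref{eq:early} give
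\[
\tfrac12s\,\mu(I)\le\mu(I)\,\Exp[(\rho\wedge U-s)^+]=\Exp[\,|\Delta X_\rho|\One_{\rho\le U}]\le4\eps s+r\,\Prob(s<U\le2s),
\]
where the last term accounts for the event $\rho=U$. Take $r:=g_{20\eps}(s)$. If $r<1$ then, by~\eqref{eq:g}, one choice of $I$ has $\mu(I)\ge10\eps$, and so $\eps s\le r\,\Prob(s<U\le2s)$. Whether or not $r<1$, we conclude that, for small $s$,
\[
\int_s^{2s}\frac{du}{g_{20\eps}(u)}\le\frac{s}{g_{20\eps}(s)}\le s+\frac1\eps\,\Prob(s<U\le2s).
\]
The right-hand side is summable over $s=2^{-n}$. This proves (a).

\medskip\noindent\emph{Necessity of} (b).
We may now use~\eqref{eq:dyadic} and~\eqref{eq:approx}. Take $0<\eps<1$ and put $V:=U\wedge U_\eps$. Combine~\eqref{eq:approx} with~\eqref{eq:limit}, at $T=t\wedge V$ and at $T=2t\wedge V$, and subtract:
\[
\Bigl|\,\Exp_0\int_{t\wedge V}^{2t\wedge V}(m(\eps u)-\ell)\,du\,\Bigr|\le12\eps t.
\]
For small $t$, \eqref{eq:dyadic} gives $|m(\eps u)-m(\eps t)|\le\eps$ for $u\in[t,2t]$. Thus $|m(\eps t)-\ell|\,\Prob_0(V\ge2t)\le13\eps$. If $t_0$ is small enough, the event $\{\Prob_0(V\ge2t_0)\ge\frac12\}$ has positive probability. Working on that event, we get $|m(\eps t)-m(\eps t')|\le52\eps$ for all $t,t'\in(0,t_0]$. So $m$ satisfies the Cauchy criterion at $0$.
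\end{proof}

A L\'evy martingale has $\gamma=-\int_{|x|>1}x\,\nu(dx)$, which gives the following consequence.

\begin{corollary}
A L\'evy martingale has zero adjusted drift if and only if it satisfies {\rm(a)} and $\lim_{s\downarrow0}\int_{|x|>s}x\,\nu(dx)=0$.
\end{corollary}

\begin{example}
If $\int_{|x|\le1}|x|\,\nu(dx)<\infty$, then each $g_\eps$ is bounded away from $0$, and the adjusted drift exists. For the compensated Poisson process of rate $1$ it equals $-1$, as also follows from \cite[Proposition~5.2]{Simpson}. A symmetric stable process of index $1<\alpha<2$ violates~\eqref{eq:dyadic}. It is therefore a martingale with no adjusted drift at any finite stopping time.
\end{example}

\begin{example}
\label{example:loglog}
For $p>0$, consider the symmetric L\'evy martingale with
\[
\nu(dx)=\frac{\One_{0<|x|<e^{-e}}\,dx}{x^2\,(\log\log(1/|x|))^p}\,.
\]
Its jumps have infinite variation for every $p$. Write $s=e^{-u}$ and $g_\eps(s)=se^{v(u)}$. For large $u$ we have $2\int_{u-v(u)}^u(\log y)^{-p}\,dy=\eps$, so $v(u)\sim\frac\eps2(\log u)^p$. The integral in (a) is $\int_0^\infty e^{-v(u)}\,du$, which is finite for all $\eps$ precisely when $p>1$. The adjusted drift is thus $0$ for $p>1$, and does not exist for $p\le1$.
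\end{example}

\section{Discussion}
\label{section:discussion}

Stopping limits, drift and variance rate are due to Simpson~\cite{Simpson}, as is the equivalence of statements 1 and 2 of Theorem~\ref{theorem:martingale} for continuous processes. The pasting argument of Lemma~\ref{lemma:paste} follows his proof that several modes of convergence for stopping limits coincide. The quotient~\eqref{eq:drift}, with $X_T$ rather than $X_{T-}$, is the one that appears in Dynkin's characteristic operator~\cite{Dynkin}.

Several authors recover the drift of a given semimartingale by differentiation almost everywhere, including Airault and F\"ollmer~\cite{AF}, L\'eonard~\cite{Leonard}, and Armstrong and Ionescu~\cite{AI}. Corollary~\ref{corollary:lebesgue} is a result of that familiar kind. Theorems~\ref{theorem:mvi} and~\ref{theorem:ftc} run in the opposite direction, since they derive the semimartingale property from the derivatives.

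The deterministic models for Theorem~\ref{theorem:mvi} are the monotonicity theorems for Dini derivatives in~\cite{Saks}, with the Snell envelope playing the role of Riesz's rising sun construction. Testing a process where it touches its Snell envelope is also an established method for path-dependent partial differential equations. The closest such result is that of Ren, Touzi and Zhang \cite[Theorem~4.10]{RTZ}, who identify, among continuous functionals of a diffusion, the submartingales with the viscosity subsolutions of a heat equation. Their inequality is required at every point. Separating the three parts of the compensator is what allows us to require it only at almost every deterministic time, and to admit jumps.

The general problem of realising a family indexed by stopping times as one process was studied by Dellacherie and Lenglart~\cite{DL}. The game in Section~\ref{section:process} is a Dynkin game, and the existence of value processes for such games is known~\cite{LM,Klimsiak}. What we add is that the drift can be read off from the value as the penalty tends to $0$.

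For L\'evy processes with no Gaussian part, Theorem~\ref{theorem:levy} may be compared with the laws of large numbers at time $0$; see~\cite{DoneyMaller,Maller}. The ratio $X_t/t$ has a finite almost sure limit exactly when $X$ has finite variation. It has a finite limit in probability exactly when $s\,\nu(|x|>s)\to0$ and (b) holds. Example~\ref{example:loglog} shows that the existence of an adjusted drift lies strictly between these two properties. We have not classified the adjusted drift beyond the L\'evy case, and it would be interesting to have a criterion in terms of general semimartingale characteristics.

\end{document}
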